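\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{stmaryrd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\nn}{\llbracket n \rrbracket}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simplicity of exponential tensor modules]{A Casimir operator and
simplicity of exponential tensor modules of $\mathfrak{sl}(n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the simplicity criterion of Grantcharov
and Nguyen for the $\mathfrak{sl}(n+1)$-modules $T(g,V,S)$. We show that the
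submodules do not depend on the polynomial $g$, and that the root vectors
$e_{i,n+1}$ act as commutators of partial derivatives with a Casimir operator
of $\mathfrak{gl}(n)$. Together with Pieri's rule, these two facts replace
localization, the de Rham complex, and translation functors. The isomorphisms
between the modules $T(g,V,S)$ are also determined.

\medskip\noindent 2020 MSC: 17B10, 17B66

\noindent Keywords and phrases: tensor module, Weyl algebra, Casimir operator,
Pieri's rule
\end{abstract}

\maketitle

\section*{Introduction}

A construction that goes back to Rudakov, \cite{R}, and Shen, \cite{Sh}, turns
the product $P\otimes V$ of a module $P$ over the Weyl algebra and a
$\mathfrak{gl}(n)$-module $V$ into a module over
$\mathfrak s=\mathfrak{sl}(n+1)$. Such tensor modules realize the coherent
families of O. Mathieu, \cite{M}, and they are also a rich source of non-weight
modules. In \cite{GN}, D. Grantcharov and K. Nguyen took for $P$ the polynomial
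ring, twisted first by a Fourier transform in a set $S$ of variables and then
by the exponential of a polynomial $g$. Their main theorem decides when the
resulting \emph{exponential tensor module} $T(g,V,S)$ is simple, for all $g$,
all $S$, and all simple finite-dimensional $V$.

The proof in \cite{GN} begins with one-dimensional $V$, treated by
localization, and with the exterior powers of $\C^n$, treated by the de Rham
complex. The central characters of tensor modules are computed next. Finally,
the special cases are carried to general $V$ by translation functors. This step
needs the equivalences of categories of J. Bernstein and S. Gelfand, \cite{BG},
and an identification of the translated modules.

The purpose of this note is to prove the whole criterion directly, for all $V$
at once. There are two main observations. The first is that $g$ itself lies in
the image of $U(\mathfrak s)$, so conjugation by $e^g$ preserves this image and
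we may take $g=0$. The second is the identity
$$
e_{i,n+1}=[\partial_i,\Omega],
$$
in which $\Omega$ is a quadratic Casimir operator of
$\mathfrak{gl}(n)\subset\mathfrak s$. It says that for a submodule $M$ of
$T=T(0,V,S)$, the map $M\to T/M$ induced by $\partial_i$ commutes with
$\Omega$. If $\partial_i$ always changes the eigenvalue of $\Omega$, this map
vanishes. Then $M$ is stable under the Weyl algebra, and so is $0$ or $T$. In
all remaining cases we write down a nonzero proper submodule. From
representation theory we use only textbook facts, chiefly the eigenvalues of the
quadratic Casimir element and Pieri's rule.

Several special cases and ideas have earlier sources. The modules
$T(0,V,\emptyset)$ are generalized Verma modules, so they are covered by
Jantzen's criterion, \cite{J}. Y. Zhao and X. Xu, \cite{ZX}, studied
$T(0,V,\nn)$ by combining Pieri's rule with characteristic identities and
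projection operators, and our use of Pieri's rule follows theirs. For
$S=\emptyset$ and $\dim V=1$, see the work of J. Nilsson, \cite{Nil}. Writing
part of a Lie algebra action as a commutator with a Casimir operator is the idea
behind the spectrum generating operators of \cite{BOO}. The closest precedent
for our identity is due to G. Liu and M. Li, \cite[\S 3]{LL}. They use a
commutator formula of the same shape to find singular vectors for the minimal
nilpotent finite $W$-algebra, and turn to central characters for irreducibility.
Exponentials of inner derivations by polynomials in a root vector appear for
$\mathfrak{sl}(2)$ in \cite{D}. For linear $g$ and $S=\emptyset$, our first
observation is already in \cite[\S 5.3]{GN}. None of these results is used in
our proofs.

Sections 1 and 2 contain the notation and the definition of $T(g,V,S)$. The two
observations are proved in Section 3, and the criterion,
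Theorem~\ref{thm-simple}, is deduced from them in Section 4. In Section 5, which
is independent of Sections 3 and 4, we prove the isomorphism theorem of
\cite{GN}, with a correction to the condition on $g$.

\section{Notation and Conventions}

We work over $\C$, fix $n\geq 1$, and write $\nn=\{1,\dots,n\}$. Let
$\mathcal O=\C[t_1,\dots,t_n]$, and let $\mathcal O_0$ consist of the
polynomials without constant term. For $f\in\mathcal O$ we put
$f_i=\partial f/\partial t_i$. The Weyl algebra, with generators $t_i$ and
$\partial_i$, is denoted by $\mathcal D(n)$. Associative algebras and their
subalgebras contain $1$.

The matrix units of $\mathfrak{gl}(n+1)$ and $\mathfrak{gl}(n)$ are $e_{i,j}$
and $E_{ij}$, respectively. The elements
$h_k=e_{k,k}-\frac{1}{n+1}\sum_{i=1}^{n+1}e_{i,i}$, $k\in\nn$, span the Cartan
subalgebra $\h$ of $\mathfrak s$. We identify $\mathfrak{gl}(n)$ with a
subalgebra $\g$ of $\mathfrak s$ by $E_{kk}\mapsto h_k$ and
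$E_{ij}\mapsto e_{i,j}$, $i\neq j$. Weights are then vectors $\mu\in\C^n$. We
write $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis,
$\mathbf 1=(1,\dots,1)$, and $|\mu|=\mu_1+\dots+\mu_n$.

For $a,b\in\C$, the inequalities $a\leq b$ and $a<b$ mean $b-a\in\Z_{\geq0}$
and $b-a\in\Z_{>0}$. An upper bound $+\infty$ or a lower bound $-\infty$ imposes
no condition. Statements of \cite{GN} are numbered as in its arXiv version.

\section{Preliminaries}

\subsection{Finite-dimensional modules of $\mathfrak{gl}(n)$}
Let $\Lambda_{\g}^+$ be the set of $\lambda\in\C^n$ with
$\lambda_1\geq\dots\geq\lambda_n$, and let $L(\lambda)$ be the simple
finite-dimensional module of highest weight $\lambda\in\Lambda_{\g}^+$. Put
$\lambda_0=+\infty$ and $\lambda_{n+1}=-\infty$. Pieri's rule,
\cite[Proposition 15.25]{FH}, and its dual state that
\begin{equation}\label{eq-pieri}
\begin{aligned}
\Sym(\C^n)\otimes L(\lambda)&\simeq
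\bigoplus_{\mu:\ \lambda_i\leq\mu_i\leq\lambda_{i-1}\text{ for all }i}L(\mu),\\
\Sym((\C^n)^*)\otimes L(\lambda)&\simeq
\bigoplus_{\mu:\ \lambda_{i+1}\leq\mu_i\leq\lambda_{i}\text{ for all }i}L(\mu).
\end{aligned}
\end{equation}
In particular, the summands of $\C^n\otimes L(\lambda)$ have the form
$L(\lambda+\varepsilon_i)$, and those of $(\C^n)^*\otimes L(\lambda)$ have the
form $L(\lambda-\varepsilon_i)$.

We also recall that on a highest weight vector of weight $\mu$, in any
$\mathfrak{gl}(n)$-module, the central element $\sum_{a,b}E_{ab}E_{ba}$ acts by
the scalar $\sum_i\mu_i(\mu_i+n+1-2i)$.

\subsection{Fourier transform and exponentiation}\label{subsec-p}
For $S\subset\nn$, let $\psi_S$ be the automorphism of $\mathcal D(n)$ that
sends $t_i\mapsto\partial_i$, $\partial_i\mapsto-t_i$ for $i\in S$ and fixes the
other generators. Let $P_S$ be the twist of $\mathcal O$ by $\psi_S$. Like
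$\mathcal O$, it is a simple $\mathcal D(n)$-module. Its vector $\delta=1$ is
killed by $t_i$, $i\in S$, and by $\partial_j$, $j\notin S$, and the vectors
\begin{equation}\label{eq-basis}
\prod_{i\in S}\partial_i^{k_i}\prod_{j\notin S}t_j^{k_j}\,\delta,
\qquad (k_1,\dots,k_n)\in\Z_{\geq0}^n,
\end{equation}
form a basis. We let $\mathfrak{gl}(n)$ act on $P_S$ by
$E_{ij}\mapsto-\partial_it_j$. The vector \eqref{eq-basis} then has weight
$\kappa$, where
\begin{equation}\label{eq-kappa}
\kappa_i=k_i\geq0\ \text{ for }i\in S,\qquad
\kappa_j=-k_j-1<0\ \text{ for }j\notin S.
\end{equation}
For $d\in\Z$, let $P_{S,d}$ be the span of the basis vectors with $|\kappa|=d$.
Note that $\partial_jP_{S,d}\subset P_{S,d+1}$ for all $j$.

For $g\in\mathcal O_0$, let $\theta_g$ be the automorphism $t_i\mapsto t_i$,
$\partial_i\mapsto\partial_i+g_i$ of $\mathcal D(n)$.

\subsection{Exponential tensor modules}
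From now on $\lambda\in\Lambda_{\g}^+$, and
$$
V=L(\lambda),\qquad z=-|\lambda|,\qquad B=\mathcal D(n)\otimes\End(V).
$$
We omit tensor signs in elements of $B$, and we write $\theta_g$ also for
$\theta_g\otimes1$. The presentation of Rudakov and Shen, in the form of
\cite[\S 2.8.1]{GN}, is the homomorphism $\omega:U(\mathfrak s)\to B$ given by
$$
h_k\mapsto x_{kk},\qquad e_{i,j}\mapsto x_{ij}\ \ (i\neq j),\qquad
e_{n+1,j}\mapsto-t_j,\qquad e_{i,n+1}\mapsto y_i
$$
for $i,j,k\in\nn$, where
$$
x_{ij}=E_{ij}-\partial_it_j,\qquad
y_i=-\sum_j\partial_jE_{ij}+\sum_jt_j\partial_j\partial_i+(n+1+z)\partial_i.
$$
Since
$\sum_j\partial_j\partial_it_j=\sum_jt_j\partial_j\partial_i+(n+1)\partial_i$,
the last formula can be rewritten as
\begin{equation}\label{eq-y}
y_i=z\partial_i-\sum_j\partial_jx_{ij}.
\end{equation}
We will also need the relations
\begin{equation}\label{eq-comm}
[x_{ab},\partial_j]=\delta_{bj}\partial_a,\qquad
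[x_{ab},t_j]=-\delta_{aj}t_b.
\end{equation}
They say that the $\partial_j$ span a $\g$-module isomorphic to $\C^n$, and that
the $t_j$ span its dual.

The \emph{exponential tensor module} $T(g,V,S)$ is the $B$-module
$P_S\otimes V$, regarded as an $\mathfrak s$-module through
$\theta_g\circ\omega$.

\begin{remark}
This is the definition of \cite[\S 2.9]{GN}, for which the simplicity criterion
is stated and proved there. The $\h$-free modules of \cite[\S 5.2]{GN} come from
performing the two twists in the opposite order, and we do not consider them.
The discrepancy was pointed out in \cite[Remark 5.4]{Me}.
\end{remark}

\subsection{Nonintegral, singular, and regular weights}\label{subsec-types}
Put $l_i=\lambda_i-i$, so that
$$
+\infty=l_0>l_1>\dots>l_n>l_{n+1}=-\infty.
$$
As a weight of $\mathfrak s$, $\lambda-\mathbf 1$ has the coordinates
$(\lambda_1-1,\dots,\lambda_n-1,n-|\lambda|)$. Adding $\rho=(0,-1,\dots,-n)$
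gives $(l_1,\dots,l_n,z)$. The classes of nonintegral, singular, and regular
integral weights used in \cite[\S 4.2]{GN} therefore record the position of $z$
among the $l_i$:
\begin{itemize}
\item[(i)] $\lambda-\mathbf 1\in\mathcal N$ means that $\lambda_1-z\notin\Z$;
\item[(ii)] $\lambda-\mathbf 1\in\mathcal S$ means that
$z\in\{l_1,\dots,l_n\}$;
\item[(iii)] $\lambda-\mathbf 1\in\mathcal H^k$, where $0\leq k\leq n$, means
that $l_{n-k+1}<z<l_{n-k}$.
\end{itemize}
The weight $\lambda-\mathbf 1$ belongs to exactly one of
$\mathcal N,\mathcal S,\mathcal H^0,\dots,\mathcal H^n$.

\section{Exponentiation and the Casimir operator}

Let $A=\omega(U(\mathfrak s))$. This is the subalgebra of $B$ generated by all
$x_{ij}$, $t_j$, and $y_i$.

\subsection{Reduction to the case $g=0$}

\begin{proposition}\label{prop-g}
The modules $T(g,V,S)$ and $T(0,V,S)$ have the same submodules.
\end{proposition}

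\begin{proof}
Their submodules are the subspaces of $P_S\otimes V$ stable under $\theta_g(A)$
and under $A$, respectively. The derivation $\ad g$ of $B$ lowers the order of
differential operators, so it is locally nilpotent. The automorphism
$\exp(-\ad g)$ agrees with $\theta_g$ on $t_i$, $\partial_i$, and $\End(V)$,
hence everywhere. But $g\in A$, because all $t_j$ lie in $A$. Thus $\theta_g$
and its inverse $\exp(\ad g)$ both map $A$ into $A$, and $\theta_g(A)=A$.
\end{proof}

Until the end of Section 4 we write $T=T(0,V,S)$ and $T_d=P_{S,d}\otimes V$. As
a $\g$-module, $T$ is the tensor product of $P_S$ and $V$. It is therefore a
weight module with finite-dimensional weight spaces. Each $T_d$ is a
$\g$-submodule, and its weights $\mu$ satisfy $\mu\in\lambda+\Z^n$ and
$|\mu|=|\lambda|+d$.

\subsection{The Casimir operator}
Define
$$
\Omega=\frac12\sum_{a,b}x_{ab}x_{ba}-\Bigl(z+\frac n2\Bigr)\sum_ax_{aa}\in A.
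$$
This operator commutes with $\g$. On a $\g$-highest weight vector of weight
$\mu$ it acts by $q(\mu)=\sum_i\mu_i\bigl(\frac{\mu_i+1}{2}-i-z\bigr)$. All we
need to know about $q$ is that
\begin{equation}\label{eq-step}
q(\mu+\varepsilon_i)-q(\mu)=\bar\mu_i-z,\qquad
\text{where }\bar\mu_i=\mu_i-i+1.
\end{equation}

\begin{lemma}\label{lem-casimir}
We have $y_i=[\partial_i,\Omega]$ for all $i\in\nn$.
\end{lemma}

\begin{proof}
By \eqref{eq-comm}, $[\sum_ax_{aa},\partial_i]=\partial_i$ and
$$
\Bigl[\sum_{a,b}x_{ab}x_{ba},\partial_i\Bigr]
=\sum_j(x_{ij}\partial_j+\partial_jx_{ij})
=2\sum_j\partial_jx_{ij}+n\partial_i.
$$
Hence $[\Omega,\partial_i]=\sum_j\partial_jx_{ij}-z\partial_i$, which is $-y_i$
by \eqref{eq-y}.
\end{proof}

Since $\Omega$ preserves the weight spaces of $T$, every subquotient $X$ of $T$
is the direct sum of the generalized eigenspaces $X(\alpha)$, $\alpha\in\C$, of
$\Omega$.

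\begin{lemma}\label{lem-test}
If $\partial_jT(\alpha)\subset\bigoplus_{\beta\neq\alpha}T(\beta)$ for all $j$
and $\alpha$, then $T$ is simple.
\end{lemma}

\begin{proof}
Let $M$ be a submodule of $T$, and define $\varphi_j:M\to T/M$ by
$\varphi_j(v)=\partial_jv+M$. This map commutes with $\Omega$, because
$[\partial_j,\Omega]M=y_jM\subset M$. So it sends $M(\alpha)$ into
$(T/M)(\alpha)$. By assumption it also sends $M(\alpha)$ into
$\bigoplus_{\beta\neq\alpha}(T/M)(\beta)$. Hence $\varphi_j=0$.

Thus $M$ is stable under all $\partial_j$, $t_j$, and
$E_{ij}=x_{ij}+\partial_it_j$. The $E_{ij}$ generate $\End(V)$ by Burnside's
theorem, so $M=P'\otimes V$ for a $\mathcal D(n)$-submodule $P'$ of $P_S$. As
$P_S$ is simple, $M=0$ or $M=T$.
\end{proof}

\section{Simplicity of exponential tensor modules}

\subsection{The nonintegral case}

\begin{proposition}\label{prop-nonint}
If $\lambda_1-z\notin\Z$, then $T$ is simple.
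\end{proposition}

\begin{proof}
Renumbering the indices $1,\dots,n$ permutes the generators of $A$ and does not
change the isomorphism class of $V$. So we may assume that $S=\{s+1,\dots,n\}$
with $0\leq s\leq n$. By \eqref{eq-kappa}, $(s-i)\kappa_i\leq0$ for all $i$ and
all weights $\kappa$ of $P_S$. Since $V$ has finitely many weights, the integer
$\sum_i(s-i)(\mu_i-\lambda_i)$ is bounded above on the weights $\mu$ of $T$. For
$i<j$, the operator $x_{ij}$ increases this integer by $j-i$. Hence every
nonzero $\g$-submodule of $T$ contains a $\g$-highest weight vector.

Apply this to an eigenspace of $\Omega$ in $T_d$. We find that every eigenvalue
of $\Omega$ on $T_d$ equals $q(\mu)$ for some $\mu\in\lambda+\Z^n$ with
$|\mu|=|\lambda|+d$. By \eqref{eq-step}, adding any $\varepsilon_i$ to an
element of $\lambda+\Z^n$ increases $q$ by $\lambda_1-z$ modulo $\Z$. So the
eigenvalues on $T_d$ lie in
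$$
q(\lambda)+d(\lambda_1-z)+\Z.
$$
In particular, $T_d$ and $T_{d+1}$ have no eigenvalue in common. Since
$T(\alpha)=\bigoplus_d(T(\alpha)\cap T_d)$ and $\partial_jT_d\subset T_{d+1}$,
Lemma~\ref{lem-test} applies.
\end{proof}

\subsection{The integral case with $\emptyset\neq S\neq\nn$}

\begin{proposition}\label{prop-mixed}
If $\lambda_1-z\in\Z$ and $\emptyset\neq S\neq\nn$, then $T$ is not simple.
\end{proposition}

\begin{proof}
Fix $i\in S$. Since $\ad e_{i,n+1}$ is nilpotent on $\mathfrak s$, the vectors
killed by a power of $y_i$ form a submodule $M$ of $T$. (This is a standard
device for weight modules, cf.\ \cite{F}.) Let $0\neq w\in V$ have the weight
obtained from $\lambda$ by interchanging $\lambda_1$ and $\lambda_i$. Then
$E_{ii}w=\lambda_1w$. Also $E_{ij}w=0$ for $j\neq i$, as no weight of $V$ has a
coordinate greater than $\lambda_1$. The operator $-\sum_j\partial_jt_j$ acts on
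$P_{S,d}$ by $d$, so \eqref{eq-y} gives
$$
y_i(p\otimes w)=(z-\lambda_1-d)\,\partial_ip\otimes w,\qquad p\in P_{S,d}.
$$
By \eqref{eq-kappa} and the assumption on $S$, $P_{S,d}\neq0$ for every
$d\in\Z$. Taking $d=z-\lambda_1$, we see that $M\neq0$. On the other hand,
$\partial_i$ is injective on $P_S$ and raises $d$ by one. So if $d>z-\lambda_1$
and $p\neq0$, no power of $y_i$ kills $p\otimes w$. Hence $M\neq T$.
\end{proof}

\subsection{The integral case with $S=\emptyset$ or $S=\nn$}

\begin{proposition}\label{prop-extreme}
Let $\lambda_1-z\in\Z$.
\begin{itemize}
\item[(i)] For $S=\emptyset$, the module $T$ is not simple if and only if
$\lambda-\mathbf 1\in\mathcal H^k$ with $k<n$.
\item[(ii)] For $S=\nn$, the module $T$ is not simple if and only if
$\lambda-\mathbf 1\in\mathcal H^k$ with $k>0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $i\in\nn$, define a nonempty interval $J_i\subset\lambda_1+\Z$ by
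$$
J_i=\begin{cases}
\{u \mid l_{i+1}<u\leq l_i\}&\text{if }S=\emptyset,\\
\{u \mid l_{i}<u\leq l_{i-1}\}&\text{if }S=\nn.
\end{cases}
$$
By \S\ref{subsec-types}, both parts of the proposition say that $T$ is not
simple if and only if some $J_i$ contains both $z$ and $z+1$.

By \S\ref{subsec-p} and \eqref{eq-comm}, the $\g$-module $P_{\nn}$ is
$\Sym(\C^n)$, while $P_\emptyset$ is $\Sym((\C^n)^*)$ tensored with the
one-dimensional module of weight $-\mathbf 1$. In both cases \eqref{eq-pieri}
becomes
$$
T=\bigoplus_{\mu:\ \bar\mu\in J_1\times\dots\times J_n}T[\mu],
\qquad T[\mu]\simeq L(\mu),
$$
with $\bar\mu$ as in \eqref{eq-step}. Put $T[\mu]=0$ for all other $\mu$. By
\eqref{eq-comm}, the spaces $\sum_j\partial_jT[\mu]$ and $\sum_jt_jT[\mu]$ are
quotients of the $\g$-modules $\C^n\otimes T[\mu]$ and
$(\C^n)^*\otimes T[\mu]$. Therefore
\begin{equation}\label{eq-shift}
\partial_jT[\mu]\subset\bigoplus_iT[\mu+\varepsilon_i],\qquad
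t_jT[\mu]\subset\bigoplus_iT[\mu-\varepsilon_i].
\end{equation}
The operator $\Omega$ acts on $T[\mu]$ by $q(\mu)$, and by \eqref{eq-step} we
have $q(\mu+\varepsilon_i)=q(\mu)$ if and only if $\bar\mu_i=z$.

Suppose that no $J_i$ contains both $z$ and $z+1$. Then
$q(\mu+\varepsilon_i)\neq q(\mu)$ whenever $T[\mu]$ and $T[\mu+\varepsilon_i]$
are both nonzero. So $T$ is simple by \eqref{eq-shift} and
Lemma~\ref{lem-test}.

Suppose now that $z,z+1\in J_i$. Then $M=\bigoplus_{\bar\mu_i\leq z}T[\mu]$ is a
nonzero proper $\g$-submodule, and it is stable under all $t_j$ by
\eqref{eq-shift}. For $v\in T[\mu]$, Lemma~\ref{lem-casimir} gives
$y_jv=(q(\mu)-\Omega)\partial_jv$. This vector lies in
$\bigoplus_aT[\mu+\varepsilon_a]$, and its component in $T[\mu+\varepsilon_i]$
vanishes when $\bar\mu_i=z$. So $M$ is also stable under all $y_j$, and $T$ is
not simple.
\end{proof}

\subsection{The simplicity criterion}
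The three cases together give Theorem 4.7 of \cite{GN}. Part (iii)(b) is printed
there for $1<k<n$; we include $k=1$ as well.

\begin{theorem}\label{thm-simple}
Let $\lambda\in\Lambda_{\g}^+$, $V=L(\lambda)$, $g\in\mathcal O_0$, and
$S\subset\nn$.
\begin{itemize}
\item[(i)] For $\lambda-\mathbf 1\in\mathcal N$, the module $T(g,V,S)$ is always
simple.
\item[(ii)] For $\lambda-\mathbf 1\in\mathcal S$, it is simple exactly when
$S=\emptyset$ or $S=\nn$.
\item[(iii)] For $\lambda-\mathbf 1\in\mathcal H^k$, it is
\begin{itemize}
\item[(a)] simple exactly when $S=\nn$, if $k=0$;
\item[(b)] never simple, if $0<k<n$;
\item[(c)] simple exactly when $S=\emptyset$, if $k=n$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-g} we may take $g=0$. Part (i) is
Proposition~\ref{prop-nonint}. In parts (ii) and (iii) we have
$\lambda_1-z\in\Z$. Proposition~\ref{prop-mixed} then excludes every $S$ other
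than $\emptyset$ and $\nn$, and Proposition~\ref{prop-extreme} settles these
two.
\end{proof}

\section{Isomorphisms of exponential tensor modules}

Let $I_S$ be the ideal of $\mathcal O$ generated by the $t_i$ with $i\in S$, so
that $I_\emptyset=0$.

\begin{theorem}\label{thm-iso}
Let $V,V'$ be simple finite-dimensional $\mathfrak{gl}(n)$-modules, let
$g,g'\in\mathcal O_0$, and let $S,S'\subset\nn$. Then
$T(g,V,S)\simeq T(g',V',S')$ if and only if $S=S'$, $V\simeq V'$, and
$g-g'\in I_S$.
\end{theorem}

\begin{proof}
Put $f=g-g'$. If $f\in I_S$, then $f$ acts locally nilpotently on $P_S$, so
$e^f$ is an invertible operator on $P_S\otimes V$. We have
$e^f\theta_g(b)=\theta_{g'}(b)e^f$ for $b=t_i$, $b=\partial_i$, and
$b\in\End(V)$, hence for all $b\in B$. Thus $T(g,V,S)\simeq T(g',V,S)$.

Conversely, let $\varphi:T(g,V,S)\to T(g',V',S')$ be an isomorphism. It commutes
with all $t_j$. Since $t_j$ is locally nilpotent on $P_S$ for $j\in S$ and
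injective for $j\notin S$, we get $S=S'$. Let
$R=\C[t_j\mid j\notin S]\simeq\mathcal O/I_S$. The vectors killed by $I_S$ in
the two modules form the subspaces $K=R\delta\otimes V$ and
$K'=R\delta\otimes V'$, and $\varphi(K)=K'$.

The element $h_k$ acts on $T(g,V,S)$ as $x_{kk}-t_kg_k$. It preserves $K$ and
$\mathcal O_0K$, and acts as $x_{kk}$ on
$K/\mathcal O_0K\simeq\C\delta\otimes V$. The same holds for $K'$. So $V$ and
$V'$ have the same character, and $V\simeq V'$.

Finally, $\varphi$ commutes with $h_k+t_kg'_k$, which acts as $x_{kk}-t_kf_k$ on
$K$ and as $x_{kk}$ on $K'$. Hence $x_{kk}-t_kf_k$ has an eigenvector in $K$.
Grade $K$ by the degree in $R$; the operator $x_{kk}$ preserves this grading. If
the image of $t_kf_k$ in $R$ were nonzero, it would have positive degree, and
$x_{kk}-t_kf_k$ would raise the top degree of every nonzero vector of $K$. So
this image is zero for every $k$, and the image of $f$ in $R$ is constant. As
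$f\in\mathcal O_0$, we conclude that $f\in I_S$.
\end{proof}

\begin{remark}
In \cite[Corollary 4.3]{GN} the condition on the polynomials is $g=g'$. For
$S\neq\emptyset$ this is too strong, since $T(t_i,V,S)\simeq T(0,V,S)$ for
$i\in S$. By Theorem~\ref{thm-iso}, one may always replace $g$ by a polynomial
in the variables $t_j$, $j\notin S$, and with this normalization the statement
of \cite{GN} holds.
\end{remark}

\end{document}
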